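# A short proof of the improved heat decay in twisted tubes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krejčiřík and Zuazua proved that twisting a tube raises the polynomial decay rate of its Dirichlet heat semigroup from 1/4 to at least 3/4. We give a short proof in Cartesian coordinates. It consists of an average over cross-sections, a completed square, and one energy identity. The cross-section need not be regular. The proof reaches the endpoint exponent 3/4 with explicit constants, and it works for every continuous non-constant twisting angle.

## 1. Introduction

Write points of $\mathbb R^3$ as $(x,y)\in\mathbb R\times\mathbb R^2$. Let $\omega\subset\mathbb R^2$ be a bounded connected open set, let $\theta:\mathbb R\to\mathbb R$ be continuous, and let $R_\vartheta$ be the rotation of $\mathbb R^2$ by the angle $\vartheta$. The tube is the open set
$$
\Omega=\{(x,y):y\in\omega_x\},\qquad \omega_x=R_{\theta(x)}\omega .
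$$
Following [KZ], we call $\omega$ *rotationally symmetric* if, for every $\vartheta$, the sets $R_\vartheta\omega$ and $\omega$ agree up to capacity zero. The tube is *twisted* if $\theta$ is not constant and $\omega$ is not rotationally symmetric. Otherwise it is *untwisted*.

Let $E_1$ be the first Dirichlet eigenvalue of $\omega$, let $\Delta_\Omega$ be the Dirichlet Laplacian in $\Omega$, and let $\|\cdot\|$ be the norm of $L^2(\Omega)$. Put
$$
S(t)=e^{t(\Delta_\Omega+E_1)},\qquad 
N(t)=\sup\big\{\|S(t)u_0\|:\ \|e^{x^2/8}u_0\|\le1\big\}.
$$
Thus $N(t)$ is the norm of $S(t)$ from $L^2(\Omega,e^{x^2/4})$ to $L^2(\Omega)$. The *decay rate* $\Gamma(\Omega)$ is the supremum of the $\gamma$ for which $(1+t)^\gamma N(t)$ is bounded on $[0,\infty)$.

### Previous results

The main theorem of Krejčiřík and Zuazua is the following.

> **Theorem** ([KZ, Theorem 1.1]). Let $\theta\in C^1(\mathbb R)$ have compactly supported derivative. Then $\Gamma(\Omega)=1/4$ if $\Omega$ is untwisted, and $\Gamma(\Omega)\ge3/4$ if $\Omega$ is twisted.

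Their proof straightens the tube and establishes, starting from a compactness argument, the Hardy inequality of Ekholm, Kovařík and Krejčiřík [EKK] (see [K, §8] for a recent account). It then passes to self-similar variables and solves a non-autonomous, non-symmetric problem in weighted Sobolev spaces by Lions' theorem. The number 3/4 comes from a singular resolvent limit and a theorem on convergence of eigenvalues. The untwisted case is treated by a Nash-type inequality. Later work on related waveguides [KZ2, T] keeps the scheme of self-similar variables and spectral limits.

Grillo, Kovařík and Pinchover [GKP] found a different approach. They proved sharp two-sided on-diagonal heat kernel bounds and deduced the endpoint estimate $N(t)\le C(1+t)^{-3/4}$, also for larger classes of data. They assume in addition that $\partial\omega$ is $C^2$, that $0\in\omega$, and that $\theta\in C^{2,\alpha}$. Their proof uses the Hardy inequality, the boundary Harnack principle, comparison of Green functions, and weighted Nash inequalities. These are the two proofs known to me.

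### What is new

**Theorem 1.** *Let $\omega$ be any bounded connected open set and let $\theta$ be continuous.*

**(a)** *For every tube, $N(t)\le(1+t)^{-1/4}$.*

**(b)** *If the tube is twisted, then, with the constant $M$ given in (3),*
$$
N(t)\le e^{1/8}\Big(1+\frac{t}{1+M^2}\Big)^{-3/4}.
$$

**(c)** *Let $\theta\in C^1(\mathbb R)$ have compactly supported derivative. Then, for some $c>0$, we have $N(t)\ge c(1+t)^{-1/4}$ in the untwisted case and $N(t)\ge c(1+t)^{-3/4}$ in the twisted case.*

*In particular, under the hypotheses of [KZ], $\Gamma(\Omega)=1/4$ for untwisted tubes and $\Gamma(\Omega)=3/4$ for twisted tubes.*

The main contribution is the proof, which uses none of the machinery listed above. The statement is also stronger than that of [KZ]. It includes the endpoint and the equality $\Gamma(\Omega)=3/4$ conjectured in [KZ, §6], without the extra assumptions of [GKP]. Moreover, part (b) needs no differentiability of $\theta$ and no condition at infinity. We do not recover the pointwise kernel bounds of [GKP].

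There are two new points.

1. **We do not straighten the tube.** In Cartesian coordinates, a function of small energy is nearly independent of $x$, and it is also nearly proportional to the ground state of each cross-section. If these ground states rotate, the function must be small (Lemma 2).
2. **We replace $|x|$ by $|x|+M$ in the Gaussian weight.** The asymptotic spectral problem of [KZ] then becomes an exact inequality, valid at all times and proved by completing a square (Lemma 3).

The energy identity in Lemma 4 is classical. It is Aronson's computation with a Gaussian weight [A]. It is also the self-similar energy identity of Escobedo and Kavian [EK] used in [KZ], written in the original variables. The picture of the twist as an effective Dirichlet wall is due to [KZ].

## 2. Notation and standard facts

It suffices to consider real functions. We extend all functions by zero. Besides basic Sobolev space and spectral theory, we use two textbook facts.

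**(F1)** The Dirichlet spectrum of $\omega$ is discrete and $E_1$ is simple, so the gap $g=E_2-E_1$ is positive. The normalized ground state $J$ is positive in $\omega$. It determines $\omega$ up to capacity zero, because its quasi-continuous representative is unique up to capacity zero and vanishes quasi-everywhere outside $\omega$ [HKM, Ch. 4].

**(F2)** On non-negative data, Dirichlet heat semigroups increase with the domain. If open sets $\Omega_n$ increase to $\Omega$, their semigroups converge strongly in $L^2$ to that of $\Omega$ [G, Ch. 5].

Let $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ be the inner product and norm of $L^2(\mathbb R^2)$. The ground state of $\omega_x$ is $J_x=J\circ R_{-\theta(x)}$. It is a non-negative unit vector of $L^2(\mathbb R^2)$ that depends continuously on $x$. Let
$$
Q_xf=f-\langle J_x,f\rangle J_x
$$
be the projection onto its orthogonal complement.

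For $v\in C_c^\infty(\Omega)$, write $v(x)=v(x,\cdot)\in C_c^\infty(\omega_x)$ and $v'=\partial_xv$. The spectral gap, applied in each cross-section, gives
$$
q[v]:=\|\nabla v\|^2-E_1\|v\|^2\ \ge\ \int_{\mathbb R}\Big(|v'(x)|_2^2+g\,|Q_xv(x)|_2^2\Big)\,dx. \tag{1}
$$

## 3. An uncertainty inequality in twisted tubes

In this section the tube is twisted. Then $x\mapsto J_x$ is not constant. Indeed, otherwise $J$ would be invariant under an interval of rotations, hence under all rotations, and $\omega$ would be rotationally symmetric by (F1).

Fix an interval $I=[-a,a]$ on which $J_x$ is not constant, and put
$$
\bar J=\frac1{2a}\int_IJ_x\,dx,\qquad \delta=1-|\bar J|_2. \tag{2}
$$
Then $\delta>0$, because $1-|\bar J|_2^2=\frac1{2a}\int_I|J_x-\bar J|_2^2\,dx>0$. This is the only use of twisting. Define
$$
L=\frac{\max\{4a^2,\,1/g\}}{a\delta},\qquad M=\frac92L. \tag{3}
$$

**Lemma 2.** *Let $v\in C_c^\infty(\Omega)$ and $m=\max_{x\in I}|v(x)|_2$. Then*
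$$
q[v]\ \ge\ \int_{|x|>a}|v'|_2^2\,dx+\frac{m^2}{L}.
$$

*Proof.* Let $f=v(x_0)$, where $x_0\in I$ attains the maximum. Since $J_x$ is a non-negative unit vector, $|\langle J_x,f\rangle|$ is bounded both by $m$ and by $\langle J_x,|f|\rangle$. Hence
$$
\int_I|Q_xf|_2^2\,dx=\int_I\big(m^2-\langle J_x,f\rangle^2\big)\,dx
\ \ge\ 2a\big(m^2-m\langle\bar J,|f|\rangle\big)\ \ge\ 2a\delta\,m^2 .
$$
On the other hand, for $x\in I$ we have $f-v(x)=\int_x^{x_0}v'$, so the Cauchy–Schwarz inequality gives
$$
|Q_xf|_2^2\le2|f-v(x)|_2^2+2|Q_xv(x)|_2^2\le4a\int_I|v'|_2^2+2|Q_xv(x)|_2^2 .
$$
Integrating over $I$ and comparing the two estimates, we get
$$
a\delta\,m^2\le\int_I\Big(4a^2|v'|_2^2+|Q_xv|_2^2\Big)dx\le a\delta L\int_I\Big(|v'|_2^2+g|Q_xv|_2^2\Big)dx .
$$
Insert this in (1). ∎

**Lemma 3.** *Let $r=|x|+M$. For all $k>0$ and $v\in C_c^\infty(\Omega)$,*
$$
q[v]+k^2\|rv\|^2\ \ge\ 3k\,\|v\|^2 .
$$

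*Proof.* For $F\in C^1[a,\infty)$, integration by parts gives
$$
0\le\int_a^\infty|v'+Fv|_2^2\,dx=\int_a^\infty\Big(|v'|_2^2+(F^2-F')|v|_2^2\Big)dx-F(a)\,|v(a)|_2^2. \tag{4}
$$
Take $F=kr-1/r$. Then $F^2-F'=k^2r^2-3k$ and $-F(a)\le1/(a+M)$. Adding the mirror-image inequality on $(-\infty,-a)$, we get
$$
\int_{|x|>a}(3k-k^2r^2)|v|_2^2\,dx\le\int_{|x|>a}|v'|_2^2\,dx+\frac{2m^2}{a+M}.
$$
On $I$ we use $3k-k^2r^2\le\frac9{4r^2}$, which is the inequality $\big(kr-\frac3{2r}\big)^2\ge0$. It gives
$$
\int_I(3k-k^2r^2)|v|_2^2\,dx\le\frac92\Big(\frac1M-\frac1{a+M}\Big)m^2 .
$$
Add the last two displays. The total coefficient of $m^2$ is at most $9/(2M)=1/L$, so Lemma 2 yields $3k\|v\|^2-k^2\|rv\|^2\le q[v]$. ∎

To explain the choice of $F$, note that $F=-\psi'/\psi$ for $\psi=re^{-kr^2/2}$. This is the ground state, with eigenvalue $3k$, of $-\partial_r^2+k^2r^2$ on the half-line with a Dirichlet condition at $r=0$.

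## 4. From the inequality to decay

In this section the tube may be twisted or untwisted.

**Lemma 4.** *Let $\nu>0$, $M\ge0$ and $r=|x|+M$. Suppose that*
$$
q[v]+k^2\|rv\|^2\ge\nu k\|v\|^2\qquad\text{for all }k>0,\ v\in C_c^\infty(\Omega). \tag{5}
$$
*Then, for all $T>0$, $t\ge0$ and $u_0\in L^2(\Omega)$,*
$$
\|S(t)u_0\|\le(1+t/T)^{-\nu/4}\,\big\|e^{r^2/(8T)}u_0\big\| .
$$

*Proof.* To keep the weight bounded, we work in $\Omega_n=\Omega\cap\{|x|<n\}$. By density, (5) holds for all $v\in H_0^1(\Omega_n)$. Let
$$
u(t)=e^{t(\Delta_{\Omega_n}+E_1)}(u_0|_{\Omega_n}).
$$
By the spectral theorem, $u$ is continuous in $L^2$ for $t\ge0$. For $t>0$ it is $C^1$ in $L^2$, lies in $H_0^1(\Omega_n)$, and satisfies $u_t=\Delta u+E_1u$. Put
$$
k=\frac1{4(T+t)},\qquad \phi=\frac{kr^2}2,\qquad v=e^\phi u .
$$
The function $\phi$ is bounded and Lipschitz on $\Omega_n$, so $v$ and $e^{2\phi}u$ lie in $H_0^1(\Omega_n)$ for $t>0$. Almost everywhere,
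$$
|\nabla\phi|^2=k^2r^2,\qquad \phi_t=-2k^2r^2,\qquad 
\nabla u\cdot\nabla(e^{2\phi}u)=|\nabla v|^2-|\nabla\phi|^2v^2 .
$$
Testing the equation with $e^{2\phi}u$ and then using (5), we obtain
$$
\frac12\frac d{dt}\|v\|^2=-q[v]+\int_{\Omega_n}\big(|\nabla\phi|^2+\phi_t\big)v^2
=-q[v]-k^2\|rv\|^2\le-\frac{\nu}{4(T+t)}\|v\|^2 .
$$
So $(T+t)^{\nu/2}\|v\|^2$ is non-increasing. Since $\|u\|\le\|v\|$, the asserted bound holds with $u(t)$ in place of $S(t)u_0$. Let $n\to\infty$ and use (F2). ∎

## 5. Proof of Theorem 1

**(a)** By (1) and an integration by parts,
$$
q[v]+k^2\|xv\|^2-k\|v\|^2\ \ge\ \|v'\|^2+k^2\|xv\|^2-k\|v\|^2=\|v'+kxv\|^2\ge0 .
$$
Apply Lemma 4 with $\nu=1$, $M=0$ and $T=1$.

**(b)** By Lemma 3, we may apply Lemma 4 with $\nu=3$, with $M$ from (3), and with $T=1+M^2$. The Cauchy–Schwarz inequality gives $r^2\le(x^2+1)T$. Hence
$$
\|e^{r^2/(8T)}u_0\|\le e^{1/8}\|e^{x^2/8}u_0\|,
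$$
and (b) follows.

**(c)** Suppose first that the tube is untwisted. Then $J_x=J_0$ for all $x$, so
$$
u=(1+t)^{-1/2}\,e^{-x^2/(4(1+t))}\,J_x(y)
$$
solves $u_t=\Delta u+E_1u$ in $\Omega$. It lies in $H_0^1(\Omega)$, being the image of a function in $H_0^1(\mathbb R\times\omega)$ under the bi-Lipschitz map $(x,y)\mapsto(x,R_{\theta(x)}y)$. Thus $u(t)=S(t)u(0)$. Since $e^{x^2/8}u(0)\in L^2$ and $\|u(t)\|=(1+t)^{-1/4}\|u(0)\|$, the first lower bound follows.

In the twisted case, choose $b$ such that $\theta$ is constant on $[b,\infty)$. In the straight half-tube $(b,\infty)\times\omega_b\subset\Omega$, the function
$$
w=(1+t)^{-3/2}\,(x-b)\,e^{-(x-b)^2/(4(1+t))}\,J_b(y)
$$
is a non-negative solution of $w_t=\Delta w+E_1w$ with Dirichlet boundary conditions. By (F2), $S(t)w(0)\ge w(t)\ge0$. Since $e^{x^2/8}w(0)\in L^2$ and $\|w(t)\|=(1+t)^{-3/4}\|w(0)\|$, the second lower bound follows. ∎

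**Remark (the Hardy inequality).** The Hardy inequality was not used above, but it follows from the same computation. Take $F=-1/(2r)$ in (4), so that $F^2-F'=-1/(4r^2)$. Adding the two half-lines and $I$ as before, and using Lemma 2, gives
$$
\frac14\int_\Omega\frac{v^2}{(|x|+M)^2}\ \le\ \int_{|x|>a}|v'|_2^2\,dx+\frac{m^2}{M}\ \le\ q[v]
$$
for $v\in C_c^\infty(\Omega)$. This holds in every twisted tube with continuous $\theta$. It therefore covers the extension beyond compactly supported $\theta'$ asked for in [KZ, §6].
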